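\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\swap}{\mathrm{S}}
\newcommand{\Tran}{\boldsymbol{T}}
\newcommand{\Tset}{\mathcal{T}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dK}{\delta_{\mathrm{K}}}

\title{Distribution of tree parameters by resampling a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

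\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Isaev, Southwell and Zhukovskii for Lipschitz and superposable parameters of a uniform random labelled tree. It combines Stein's method with the observation that changing one position of the Aldous--Broder walk moves at most three edges of the tree. The argument also removes one of the two assumptions on the variance and doubles the exponent in the rate of convergence, which answers a question of those authors.
\end{abstract}

\section{Introduction}

Many parameters of large random trees are approximately normal. General results of this kind usually concern additive functionals; see Janson~\cite{Janson2016}, Wagner~\cite{Wagner2015}, and Ralaivaosaona, \v{S}ileikis and Wagner~\cite{RSW2020}. For labelled trees, Isaev, Southwell and Zhukovskii~\cite{ISZ2022} obtained a Central Limit Theorem (CLT) in which additivity is replaced by stability under local changes of the tree. The purpose of this paper is to give a simpler proof of their theorem.

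We begin with the definitions from~\cite{ISZ2022}. Write $\Tset_n$ for the set of trees with vertex set $[n]:=\{1,\ldots,n\}$, and let $\Tran$ be uniformly distributed on $\Tset_n$. The distance in a tree $T$ between two vertices, or between two sets of vertices, is denoted by $d_T(\cdot,\cdot)$. Given an edge $ij$ and a non-edge $ik$ of $T$, put
\[
 \swap_i^{jk}T := T-ij+ik.
\]
When the result is a tree, this operation is called a \emph{perturbation}. A parameter $F:\Tset_n\to\Reals$ is \emph{$\alpha$-Lipschitz} if no perturbation changes its value by more than $\alpha$. It is \emph{$\rho$-superposable} if
\[
 F(T)-F(\swap_i^{jk}T)-F(\swap_a^{bc}T)+F(\swap_i^{jk}\swap_a^{bc}T)=0
\]
whenever all four arguments are trees and $d_T(\{j,k\},\{b,c\})\geq\rho$. For instance, the number of leaves has both properties with $\alpha=\rho=1$. The error in the normal approximation of a random variable $Y$ is measured by
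\[
 \dK[Y]:=\sup_{z\in\Reals}\left|\Prob\left(Y\leq \E[Y]+z(\Var[Y])^{1/2}\right)-\Phi(z)\right|,
\]
where $\Phi$ is the standard normal distribution function.

The main result of~\cite{ISZ2022} is as follows. Here $F$, $\alpha$ and $\rho$ may depend on $n$, and $n\to\infty$.

\begin{thm}[{\cite[Theorem 1.1]{ISZ2022}}]\label{T:ISZ}
Suppose that $F:\Tset_n\to\Reals$ is $\alpha$-Lipschitz and $\rho$-superposable, where $\alpha>0$ and $\rho\geq1$, and that
\begin{equation}\label{eq:assumption}
 \frac{n\alpha^3}{(\Var[F(\Tran)])^{3/2}}+\frac{n^{1/4}\alpha\rho}{(\Var[F(\Tran)])^{1/2}}=O(n^{-\eps})
\end{equation}
for some fixed $\eps>0$. Then $\dK[F(\Tran)]=O(n^{-\eps'})$ for every $\eps'\in(0,\eps)$. In particular, $F(\Tran)$ is asymptotically normal.
\end{thm}

Our argument gives a stronger statement with no extra work.

\begin{thm}\label{T:main}
There is an absolute constant $C$ with the following property. If $n\geq2$, $\alpha>0$, $\rho\geq1$, and a non-constant parameter $F:\Tset_n\to\Reals$ is $\alpha$-Lipschitz and $\rho$-superposable, then
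\[
 \dK[F(\Tran)]\leq C\,\frac{n^{1/2}\alpha^2\rho^2}{\Var[F(\Tran)]}\,\log^{9/2}n.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:ISZ}]
The fraction in Theorem~\ref{T:main} is the square of the second term in~\eqref{eq:assumption}. Hence $\dK[F(\Tran)]=O(n^{-2\eps}\log^{9/2}n)$.
\end{proof}

Note that the first term in~\eqref{eq:assumption} was not used. Theorem~\ref{T:main} also has the following immediate consequence. It answers the question in~\cite[Remark 1.3]{ISZ2022} of whether the exponent $1/4$, which Theorem~\ref{T:ISZ} gives in this situation, can be raised to $1/2$.

\begin{cor}
In the setting of Theorem~\ref{T:main}, if $\Var[F(\Tran)]=\Omega(n)$ and $\alpha\rho\leq n^{o(1)}$, then $\dK[F(\Tran)]=O(n^{-1/2+\eps})$ for every fixed $\eps>0$.
\end{cor}

The only earlier proof of Theorem~\ref{T:ISZ} known to us is the original one \cite[Sections 4--6]{ISZ2022}. It uses a two-stage version of the Aldous--Broder algorithm, which first builds a tree and then permutes its labels. Each stage has its own martingale. The second has dependent coordinates and needs a truncation of the degrees, and one must also control how its variance depends on the first stage. A further truncated martingale bounds the sizes of balls in $\Tran$.

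We work directly with the random walk behind the algorithm. On the complete graph with loops, this walk is a word with independent uniform letters, and it produces the labels together with the tree. Changing one letter amounts to at most three perturbations, and the effects of two changes add up unless they occur close to each other in the tree. A general inequality for functions of independent variables then applies. As in~\cite{ISZ2022}, the close pairs are counted using the sizes of balls. For an integer $r\geq1$, let
\[
 \beta_r(T):=\max_{v\in[n]}\,\bigl|\{w\in[n] : d_T(v,w)<r\}\bigr|.
\]
The next bound takes the place of \cite[Theorem 1.4]{ISZ2022} and follows from a direct count of subtrees.

\begin{lemma}\label{L:balls}
For all $n\geq2$ and $r\geq1$, we have $\Prob\left(\beta_r(\Tran)\geq 10r^2\log n\right)\leq 2n^{-4}$.
\end{lemma}

The paper is organised as follows. In Section~\ref{S:Stein} we prove the inequality for functions of independent variables. In Section~\ref{S:words} we encode trees by words and deduce Theorem~\ref{T:main}. Section~\ref{S:balls} contains the proof of Lemma~\ref{L:balls}. No result of~\cite{ISZ2022} is used. We quote four classical facts, each stated where it is needed: the basic properties of Stein's equation, the Efron--Stein inequality, the Aldous--Broder theorem, and Cayley's formula for forests.

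\section{Tools from Stein's method}\label{S:Stein}

Let $\X=(X_1,\ldots,X_N)$ have independent coordinates with values in a finite set, and let $\X'$ be an independent copy of $\X$. Write $\X^s$ for the vector $\X$ with $X_s$ replaced by $X'_s$. For $s\neq t$, write $\X^{st}$ for the vector in which both coordinates $s$ and $t$ are replaced in this way. For a real function $f$, define
\begin{align*}
 \Delta_{st}&:=f(\X)-f(\X^s)-f(\X^t)+f(\X^{st}),\\
 R_t&:=1+\bigl|\{s\in[N]\setminus\{t\} : \Delta_{st}\neq0\}\bigr|.
\end{align*}
Thus $R_t$ counts the coordinates that interact with coordinate $t$, including $t$ itself.

\begin{lemma}\label{L:Stein}
Suppose that $\Var[f(\X)]>0$ and that changing one coordinate always changes $f$ by at most $K$. Then
\[
 \dK[f(\X)]\leq\frac{15K^2}{\Var[f(\X)]}\biggl(\sum_{t=1}^N\E[R_t^2]\biggr)^{1/2}.
\]
\end{lemma}

We claim no novelty for this lemma. Normal approximation through resampling and counting interactions is due to Chatterjee~\cite{Chatterjee2008}. Versions for the Kolmogorov distance were given by Lachi\`eze-Rey and Peccati~\cite{LRP2017} and by Shao and Zhang~\cite{SZ2025}. The closest statement is that of Hu~\cite[Theorem 2.1]{Hu2025}, which involves the same conditional differences as the proof below. To keep the paper self-contained we give a full proof, using a monotonicity argument of Shao and Zhang~\cite{SZ2019}.

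Write $\|Y\|:=(\E[Y^2])^{1/2}$. We need three standard tools. The first is Stein's equation; see \cite[Lemmas 2.2 and 2.3]{CGS2011}. For each $z\in\Reals$, there is an absolutely continuous function $g$ satisfying
\[
 g'(w)-wg(w)=\one_{w\leq z}-\Phi(z)
\]
such that $|g'(w)|\leq1$, $|wg(w)|\leq1$, and $wg(w)$ is increasing. (At $w=z$, the equation defines $g'$.) The function $h(w):=wg(w)-\one_{w\leq z}$ is then increasing, $|h|\leq2$, and $|g'(u)-g'(w)|\leq|h(u)-h(w)|$ for all $u,w$. Integrating over $u$ between $v$ and $w$ gives
\begin{equation}\label{eq:Taylor}
 |g(w)-g(v)-(w-v)g'(w)|\leq(w-v)(h(w)-h(v)).
\end{equation}

The second is the Efron--Stein inequality \cite[Theorem 3.1]{BLM2013}. If $V$ is a square-integrable function of $N$ independent variables, and $V^{(t)}$ is its value after the $t$-th variable is replaced by an independent copy, then $\Var[V]\leq\frac12\sum_t\|V-V^{(t)}\|^2$.

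The third is the dual form of Doob's inequality. For bounded random variables $Z_s\geq0$ and $\sigma$-fields $\calF_1\subseteq\cdots\subseteq\calF_N$,
\begin{equation}\label{eq:Doob}
 \Bigl\|\sum_s\E[Z_s\mid\calF_s]\Bigr\|\leq2\,\Bigl\|\sum_sZ_s\Bigr\|.
\end{equation}
Indeed, with $Y_s:=\E[Z_s\mid\calF_s]$, $Y:=\sum_sY_s$ and $Z:=\sum_sZ_s$, we have
\[
 \|Y\|^2\leq2\sum_s\E[Y_s(Y_1+\cdots+Y_s)]=2\sum_s\E[Z_s(Y_1+\cdots+Y_s)]\leq2\|Z\|\,\|Y\|.
\]

\begin{proof}[Proof of Lemma~\ref{L:Stein}]
By shifting and scaling, we may assume that $W:=f(\X)$ has mean $0$ and variance $1$. Let $\calF_s:=\sigma(\X',X_1,\ldots,X_s)$ and put
\begin{gather*}
 W_s:=f(\X^s),\qquad \Delta_s:=W-W_s,\qquad D_s:=\E[\Delta_s\mid\calF_s],\\
 V:=\sum_sD_s\Delta_s,\qquad V_*:=\sum_s|D_s|\Delta_s.
\end{gather*}
If $f_s(X_1,\ldots,X_s)$ denotes $\E[W\mid X_1,\ldots,X_s]$, then
\[
 D_s=f_s(X_1,\ldots,X_{s-1},X_s)-f_s(X_1,\ldots,X_{s-1},X'_s).
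\]
Hence $\sum_s\E[D_s\mid\X]=\sum_s(f_s-f_{s-1})=W$. Exchanging $X_s$ with $X'_s$ preserves the distribution of $(\X,\X')$, swaps $W$ with $W_s$, and reverses the signs of $D_s$ and $\Delta_s$. Therefore, for any function $\varphi$,
\begin{align}
 \E[W\varphi(W)]&=\sum_s\E[D_s\varphi(W)]=\frac12\sum_s\E\bigl[D_s(\varphi(W)-\varphi(W_s))\bigr],\label{eq:swap1}\\
 \E[V_*\varphi(W)]&=\frac12\sum_s\E\bigl[|D_s|\Delta_s(\varphi(W)-\varphi(W_s))\bigr].\label{eq:swap2}
\end{align}
Taking $\varphi(w)=w$ in~\eqref{eq:swap1} and $\varphi=1$ in~\eqref{eq:swap2} shows that $\E[V]=2$ and $\E[V_*]=0$. Taking $\varphi=g$ in~\eqref{eq:swap1} and $\varphi=h$ in~\eqref{eq:swap2}, and comparing the summands by~\eqref{eq:Taylor}, we get
\[
 \bigl|\E[Wg(W)]-\tfrac12\E[Vg'(W)]\bigr|\leq\E[V_*h(W)]\leq2\|V_*\|.
\]
Since $\Prob(W\leq z)-\Phi(z)=\E[g'(W)-Wg(W)]$ and $|g'|\leq1$, it follows that
\begin{equation}\label{eq:twovar}
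 \dK[W]\leq\tfrac12(\Var[V])^{1/2}+2(\Var[V_*])^{1/2}.
\end{equation}

Now regard $V$ as a function of the $N$ independent pairs $(X_t,X'_t)$, and resample the $t$-th pair. Since $|D_s|,|\Delta_s|\leq K$, the term of $V$ with $s=t$ changes by at most $2K^2$. The other terms do not involve $X'_t$, so their total change has the same distribution as the change caused by substituting $X'_t$ for $X_t$. This substitution subtracts $\Delta_{st}$ from $\Delta_s$. It leaves $D_s$ unchanged if $s<t$, and subtracts $\E[\Delta_{st}\mid\calF_s]$ from it if $s>t$. Thus the $s$-th term changes by at most
\[
 K|\Delta_{st}|+K\E\bigl[|\Delta_{st}|\bigm|\calF_s\bigr].
\]
Using~\eqref{eq:Doob} and $\sum_{s\neq t}|\Delta_{st}|\leq2KR_t$, we obtain
\[
 \|V-V^{(t)}\|\leq2K^2+6K^2\|R_t\|\leq8K^2\|R_t\|.
\]
The Efron--Stein inequality now gives $\Var[V]\leq32K^4\sum_t\E[R_t^2]$. The same bound holds for $V_*$, because $|D_s|$ changes by no more than $D_s$ does. Substituting both bounds into~\eqref{eq:twovar} proves the lemma.
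\end{proof}

\section{Random words for tree parameters}\label{S:words}

An \emph{arc} $u\to v$ is an ordered pair of vertices, possibly equal, with \emph{tail} $u$ and \emph{head} $v$. Call a list of arcs \emph{admissible} if every vertex is the head of some arc, and the tail of each arc is either $1$ or the head of an earlier arc. In such a list, the \emph{parent} of a vertex $v\neq1$ is the tail of the first arc with head $v$. This parent either equals $1$ or appears as a head before $v$ does. So, by joining each $v\neq1$ to its parent, we obtain a tree rooted at $1$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If two trees $T$ and $T'$ rooted at $1$ differ only in the parent of one vertex $i$, which is $j$ in $T$ and $k$ in $T'$, then $T'=\swap_i^{jk}T$.
\end{itemize}

Let $N:=\lceil5n\log n\rceil$. We extend every word $\x=(x_1,\ldots,x_N)\in[n]^N$ by setting $x_0:=1$ and $x_{N+v}:=v$ for $v\in[n]$. The list
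\[
 L(\x):=(x_0\to x_1,\ x_1\to x_2,\ \ldots,\ x_{N+n-1}\to x_{N+n})
\]
is admissible. Denote its tree by $T(\x)$, and put $f(\x):=F(T(\x))$.

The theorem of Aldous~\cite{Aldous1990} and Broder~\cite{Broder1989} says that the edges along which a simple random walk on a finite connected graph first enters the vertices, other than its starting point, form a uniform spanning tree. Let $X_0:=1$, and let $X_1,X_2,\ldots$ be independent and uniform on $[n]$. After immediate repetitions are erased, this sequence is a simple random walk on the complete graph. We may therefore construct $\Tran$ by joining each $v\neq1$ to the letter that precedes its first occurrence. For $\X:=(X_1,\ldots,X_N)$, we have $T(\X)=\Tran$ whenever every vertex occurs among $X_1,\ldots,X_N$. Hence
\begin{equation}\label{eq:coupling}
 \Prob(T(\X)\neq\Tran)\leq n(1-1/n)^N\leq n^{-4}.
\end{equation}

\subsection{Properties of $f$}

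Fix two words $\x,\x'\in[n]^N$, and define $\x^s$ and $\x^{st}$ as in Section~\ref{S:Stein}. For $s\in[N]$, let
\[
 H_s:=\{x_s,x'_s,x_{s+1}\},\qquad A_s:=H_s\cup\{x_{m-1} : m\in[N+n],\ x_m\in H_s\}.
\]
As we shall see, only the vertices of $H_s$ can change their parents when $x_s$ is replaced by $x'_s$, and all their possible parents lie in $A_s$.

\begin{lemma}\label{L:words}
Let $F$ be $\alpha$-Lipschitz and $\rho$-superposable, where $\rho\geq1$, and let $s,t\in[N]$.
\begin{itemize}
\item[\rm(a)] We have $|f(\x)-f(\x^s)|\leq3\alpha$.
\item[\rm(b)] If $d_{T(\x)}(A_s,A_t)\geq\rho$, then $f(\x)-f(\x^s)-f(\x^t)+f(\x^{st})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(u,y,y',w):=(x_{s-1},x_s,x'_s,x_{s+1})$. We turn $L(\x)$ into $L(\x^s)$ by passing the block formed by its $s$-th and $(s+1)$-th arcs through four states:
\[
\begin{array}{llll}
 \text{state 0:}\quad & u\to y, & & y\to w;\\
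 \text{state 1:} & u\to y, & u\to y', & y\to w;\\
 \text{state 2:} & u\to y, & u\to y', & y'\to w;\\
 \text{state 3:} & & u\to y', & y'\to w.
\end{array}
\]
In every state, the last head of the block is $w$, and each tail is either $u$ or an earlier head in the block. So the list remains admissible. The three transitions affect only arcs with head $y'$, $w$ and $y$, respectively. Each of them therefore changes at most one parent. By $(*)$, it either leaves the tree unchanged or is a perturbation. This proves (a).

For (b), note that $A_s$ and $A_t$ are disjoint, since $\rho\geq1$. In particular, $|s-t|\geq2$, so the blocks at $s$ and $t$ do not overlap. For $0\leq p,q\leq3$, put the block at $s$ in state $p$ and the block at $t$ in state $q$. The list is again admissible; let $T_{p,q}$ be its tree. All heads in the two blocks belong to $H_s$ and $H_t$, respectively. Consequently, in $T_{p,q}$,
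\begin{itemize}\itemsep=0pt
\item[(i)] the parents of the vertices of $H_s$ lie in $A_s$ and depend only on $p$;
\item[(ii)] the parents of the vertices of $H_t$ lie in $A_t$ and depend only on $q$;
\item[(iii)] all other parents are the same as in $T(\x)$.
\end{itemize}
These trees thus differ only in edges that lie inside $A_s$ or inside $A_t$. A shortest path from $A_s$ to $A_t$ uses no such edge, so the two sets are at distance at least $\rho$ in every $T_{p,q}$.

We claim that, for $0\leq p,q\leq2$,
\[
 F(T_{p,q})-F(T_{p+1,q})-F(T_{p,q+1})+F(T_{p+1,q+1})=0.
\]
If one of the two transitions changes no parent, the terms cancel in pairs. Otherwise, by (i), (ii) and $(*)$, the four trees have the form $T$, $\swap_i^{jk}T$, $\swap_a^{bc}T$, $\swap_i^{jk}\swap_a^{bc}T$ with $j,k\in A_s$ and $b,c\in A_t$, and the claim holds by superposability. The sum of these nine equations is
\[
 F(T_{0,0})-F(T_{3,0})-F(T_{0,3})+F(T_{3,3})=0,
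\]
which is (b).
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

All implicit constants below are absolute. Let $\mu$ and $\sigma^2$ be the mean and variance of $F(\Tran)$. Any tree can be turned into a star by making vertex $1$ the parent of the other vertices one at a time. By $(*)$, any two values of $F$ therefore differ by at most $2\alpha n$, and so $\sigma\leq2\alpha n$. Since $\dK\leq1$ and $C$ can be taken large, we may assume that $n$ is large and that $\sigma\geq\alpha$.

First, we pass from $F(\Tran)$ to $f(\X)$. By~\eqref{eq:coupling},
\[
 \|f(\X)-F(\Tran)\|\leq\frac{2\alpha}{n}=\eta\sigma,\qquad\text{where }\ \eta:=\frac{2\alpha}{n\sigma}\leq\frac2n.
\]
Hence the mean and standard deviation of $f(\X)$ are within $\eta\sigma$ of $\mu$ and $\sigma$, respectively. It follows that $\Prob(f(\X)\leq\mu+z\sigma)$ is within $\dK[f(\X)]$ of
\[
 \Phi\bigl((1+O(\eta))z+O(\eta)\bigr)=\Phi(z)+O(\eta).
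\]
This estimate is uniform in $z$ because $\Phi'(z)$ and $z\Phi'(z)$ are bounded. Using~\eqref{eq:coupling} again, and then $1/n\leq2\alpha/\sigma$, we get
\begin{equation}\label{eq:transfer}
 \dK[F(\Tran)]\leq\dK[f(\X)]+n^{-4}+O(\eta)=\dK[f(\X)]+O(\alpha^2/\sigma^2).
\end{equation}

Next, we bound $R_t$. Consider the sets $H_s$ and $A_s$ for the random words $\X$ and $\X'$. Let $M$ be the largest number of times that one vertex occurs in the sequence $1,X_1,\ldots,X_N,1,2,\ldots,n,X'_1,\ldots,X'_N$. Then $|A_t|\leq3(M+1)$, and each vertex belongs to $H_s$ for at most $2M$ indices $s$. If $v\in A_s$, then $H_s$ contains $v$ or one of the at most $M$ letters that directly follow $v$ in the extended word $\X$. So each vertex belongs to $A_s$ for at most $2M(M+1)$ indices $s$. By Lemma~\ref{L:words}(b), every index $s$ counted by $R_t$ satisfies $d_{T(\X)}(A_s,A_t)<\rho$. Thus, with $r:=\lceil\rho\rceil\leq2\rho$,
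\[
 R_t\leq3(M+1)\cdot\beta_r(T(\X))\cdot2M(M+1).
\]

The number of occurrences of a given vertex in the sequence above is at most $2+B$, where $B$ is binomial with parameters $2N$ and $1/n$. Since $\E[2^B]=(1+1/n)^{2N}=O(n^{10})$, Markov's inequality and the union bound give $\Prob(M>2+15\log_2n)=O(n^{-4})$. Together with Lemma~\ref{L:balls} and~\eqref{eq:coupling}, this shows that $R_t=O(\rho^2\log^4n)$ with probability $1-O(n^{-4})$. As $R_t\leq N$ always,
\[
 \E[R_t^2]=O(\rho^4\log^8n).
\]

Finally, Lemma~\ref{L:words}(a) allows us to apply Lemma~\ref{L:Stein} with $K=3\alpha$. Since $\Var[f(\X)]\geq(1-\eta)^2\sigma^2$, we obtain
\[
 \dK[f(\X)]=O\biggl(\frac{\alpha^2}{\sigma^2}\,N^{1/2}\rho^2\log^4n\biggr)
 =O\biggl(\frac{n^{1/2}\alpha^2\rho^2}{\sigma^2}\log^{9/2}n\biggr).
\]
The theorem follows from~\eqref{eq:transfer}. \qed

\section{The balls in random trees grow slowly}\label{S:balls}

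It remains to prove Lemma~\ref{L:balls}. By Cayley's formula for forests, a fixed tree on $m$ of the vertices in $[n]$ extends to exactly $mn^{n-m-1}$ members of $\Tset_n$; see \cite[Theorem 6.1]{Moon1970}. Dividing by $|\Tset_n|=n^{n-2}$, we find that a fixed tree $G$ with $\ell$ edges satisfies
\begin{equation}\label{eq:Cayley}
 \Prob(G\subseteq\Tran)=(\ell+1)n^{-\ell}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:balls}]
Fix a vertex $v$, and let $\xi$ be the number of vertices at distance less than $r$ from $v$ in $\Tran$. For $k\geq1$, the power $\xi^k$ counts the tuples $(w_1,\ldots,w_k)$ of such vertices. Given a tuple, let $G_0$ be the single vertex $v$, and let $G_i$ be the union of $G_{i-1}$ and the path from $v$ to $w_i$. Then $G_i$ arises by attaching to a vertex of $G_{i-1}$ a path that has $\ell_i\in\{0,\ldots,r-1\}$ new vertices and ends at $w_i$. (If $\ell_i=0$, the attachment vertex is $w_i$ itself.) In particular, $G_i$ has at most $ir$ vertices for $i\geq1$.

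Fix $\ell_1,\ldots,\ell_k$, and let $\ell$ be their sum. There are at most $(k-1)!\,r^{k-1}n^{\ell}$ ways to choose the attachment vertices and the new vertices, and these choices determine the tuple. By~\eqref{eq:Cayley}, each resulting tree $G_k$ is contained in $\Tran$ with probability at most $krn^{-\ell}$. Summing over the $r^k$ choices of $\ell_1,\ldots,\ell_k$ gives
\[
 \E[\xi^k]\leq k!\,r^{2k}.
\]
Therefore $\E\bigl[e^{\xi/(2r^2)}\bigr]\leq\sum_{k\geq0}2^{-k}=2$, and Markov's inequality yields
\[
 \Prob(\xi\geq10r^2\log n)\leq2n^{-5}.
\]
A union bound over $v$ finishes the proof.
\end{proof}

\end{document}
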